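\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\TV}{d_{TV}}

\begin{document}

\title[Optimal residual bounds for SDEs with singular L\'evy noise]{Optimal residual bounds for the densities of SDEs driven by inhomogeneous singular L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the SDE
$$
dX_t=b(X_t)\,dt+A(X_{t-})\,dZ_t,\quad X_0=x\in\R^d,
$$
where the coordinates of $Z$ are independent symmetric L\'evy processes with weak scaling indices $\alpha\le\beta$, the matrix $A$ is $\eta$-H\"older and the drift $b$ is $\gamma$-H\"older. For differentiable drifts, and under a restriction on the indices, Kulczycki, Kulyk and Ryznar wrote the transition density as a principal part plus a residual of $L_1$-norm $O(t^{\eps_0})$. We find the optimal exponent for this class of noises, extend the representation to H\"older drifts, and determine the exact range of indices in which it is valid. The exponent does not depend on $d$ and is at least $(d+3)\eps_0$.

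We then obtain a representation in the whole range $\alpha+\gamma>1$, $\beta(1-\eta)<\alpha$, with the density of a Picard iterate as the principal part. Both the number of iterations and the exponent are optimal among dimension-free statements. The proofs rest on an inequality which converts pathwise errors into total variation errors with no loss in the exponent.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the short time structure of the law of a solution to
\begin{equation}\label{main}
dX_t=b(X_t)\,dt+A(X_{t-})\,dZ_t,\quad X_0=x\in\R^d,\quad t\ge0.
\end{equation}
The coordinates $Z^1,\dots,Z^d$ of the noise are independent symmetric pure jump L\'evy processes, which satisfy a weak scaling condition with indices $\alpha\le\beta$. In the model case $Z^i$ is $\alpha_i$-stable, $\alpha=\min\alpha_i$ and $\beta=\max\alpha_i$. Let $\chi_t=\chi_t(x)$ solve
\begin{equation}\label{ode}
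\partial_t\chi_t=b(\chi_t)
\end{equation}
with $\chi_0=x$, and let $\wt u_t(x,\cdot)$ be the density of $\chi_t+A(\chi_t)Z_t$.

Our starting point is the main theorem of Kulczycki, Kulyk and Ryznar \cite[Theorem 2.1]{KKR24}. There $A$ is bounded, non-degenerate and H\"older continuous, also along the flow, and $b$ has a bounded H\"older continuous derivative. Let $\eta$ be the smaller of the two H\"older indices. If the laws of the $Z^i$ are not all equal, it is assumed that
\begin{equation}\label{oldE}
\frac\beta\alpha<1+\eta,\qquad \frac1\alpha-\frac1\beta<\eta.
\end{equation}
The theorem states that \eqref{main} is weakly well posed, and that its transition density has the form $u_t=\wt u_t+\wt q_t$ with $\int|\wt q_t(x,y)|\,dy\le ct^{\eps_0}$. The exponent $\eps_0$ comes from the parametrix construction of \cite{KKR22}, and it tends to zero as $d\to\infty$. An example in \cite{KKR24} shows that without \eqref{oldE} the density can behave differently from $\wt u_t$.

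We answer two questions raised by this theorem. The first is the true size of the residual. In the above setting the best exponent is
\begin{equation}\label{best}
\frac{1+\eta}{\beta}-\frac1\alpha\quad\text{if }\beta\ge1,\qquad\qquad 1+\eta\beta-\frac\beta\alpha\quad\text{if }\beta\le1,
\end{equation}
and it is attained if $\beta\ne1$. Theorem \ref{thm1} gives the corresponding result for drifts which are only $\gamma$-H\"older.

The second question is what should replace $\wt u_t$ when \eqref{oldE} fails. We use the Picard iterates
\begin{equation}\label{picard}
Y^0_t=\chi_t,\qquad Y^{n}_t=x+\int_0^tb(Y^{n-1}_s)\,ds+\int_0^tA(Y^{n-1}_{s-})\,dZ_s,
\end{equation}
which are explicit functionals of the noise. The density of $Y^n_t$ can serve as the principal part precisely when a recursively defined number $\theta_n$ exceeds $1/\alpha$. This happens for some $n$ if and only if $\alpha+\gamma>1$ and $\beta(1-\eta)<\alpha$. In particular, for Lipschitz coefficients no relation between $\alpha$ and $\beta$ is needed. For the smallest admissible $n$ we again find the best exponent (Theorems \ref{thm2} and \ref{thm3}).

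Let us outline the method. On a terminal time window $(t-\tau,t]$ we extract from $Z$ a random selection $W^\tau$ of its small jumps. All the coordinates of $W^\tau$ have the same size $\tau^{1/\alpha}$, and its density is smooth at this scale. Up to a smaller error, $X_t$ is an affine function of $W^\tau$ with coefficients independent of $W^\tau$. The selections are nested, so the approximations for the windows $\tau$ and $\tau/2$ are affine functions of one and the same smooth noise. Their total variation distance is therefore bounded \emph{linearly} by their pathwise distance, and we sum over dyadic windows.

Weak well-posedness of \eqref{main} with $b=0$ was proved in \cite{BC06} for equal stability indices, and in \cite{Ch19} for different indices and diagonal $A$. Representations with an $L_1$-small residual for singular noises were obtained in \cite{KKS21,KKR22,KKR24}. The use of the flow \eqref{ode} for H\"older drifts goes back to \cite{KK18,K19a}. Picard iterates of this \emph{deterministic} equation are used in \cite{K19a,K19b} to simplify the centering of the principal part. For $\alpha+\gamma<1$ weak uniqueness may fail \cite{TTW74}. Explicit short time rates in total variation are known for scalar locally stable equations \cite{K19b,Cl} and for diffusions \cite{BPP}.

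The idea of proving absolute continuity by freezing the coefficients on a terminal window is due to Fournier and Printems \cite{FP10}; see also \cite{DF13}, and \cite{BC17} for a general interpolation scheme. It was applied to anisotropic noises in \cite{FJR21}. For stable coordinates and a general matrix $A$, the conditions there are at least as restrictive as \textbf{(E)} below. What we add to this idea is the thinning, which enlarges the range, and the nesting, which gives the optimal exponents.

Section \ref{s2} contains the assumptions and the results. The upper bounds and uniqueness are proved in Section \ref{s3}. The examples of Section \ref{s4} prove optimality.

\section{Main results}\label{s2}
\subsection{Notation and assumptions}
We write $|A|$ for the operator norm, $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$, and
$$
\TV(V,V')=\sup_{|f|\le1}|\E f(V)-\E f(V')|.
$$
If $V,V'$ have densities, this is their $L_1$-distance. Let $\nu_i$ be the L\'evy measure of $Z^i$, assumed symmetric and infinite, and let
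$$
h_i(u)=\int_\R\big(1\wedge z^2u^{-2}\big)\,\nu_i(dz),\quad u>0,
$$
be its Pruitt function. Fix $0<\alpha\le\beta\le2$ and $0<C_1\le1\le C_2$. The weak scaling condition reads
\begin{equation}\label{wsc}
C_1\lambda^{-\alpha}h_i(u)\le h_i(\lambda u)\le C_2\lambda^{-\beta}h_i(u),\qquad u,\lambda\in(0,1],\quad i=1,\dots,d.
\end{equation}
As in \cite{KKR24} there are two cases, but here the second includes the first.

\medskip\noindent\textbf{(A)} Condition \eqref{wsc} holds and $\nu_1=\dots=\nu_d$.

\medskip\noindent\textbf{(B)} Condition \eqref{wsc} holds.

\medskip
Let $\eta,\gamma\in(0,1]$, $K\ge1$ and $\omega(u)=u^\gamma\vee u$. The conditions on the coefficients are the following.

\medskip\noindent\textbf{(C)} For all $x,y\in\R^d$ we have $|A(x)|\le K$, $|A(x)^{-1}|\le K$ and
$$
|A(x)-A(y)|\le K|x-y|^\eta,\qquad |b(x)-b(y)|\le K\omega(|x-y|).
$$

\noindent\textbf{(D)} Every solution of \eqref{ode} satisfies $|A(\chi_t)-A(\chi_s)|\le K|t-s|^\eta$.

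\medskip
For bounded $b$, \textbf{(D)} follows from \textbf{(C)} after enlarging $K$. Solutions of \eqref{ode} exist globally but need not be unique. By $\chi_t(x)$ we denote any solution starting from $x$, and our estimates are uniform in this choice. Finally, we use two conditions on the indices.

\medskip\noindent\textbf{(E)} The inequalities \eqref{oldE} hold and $1/\alpha<1+\gamma/\beta$.

\medskip\noindent\textbf{(F)} $\alpha+\gamma>1$ and $\beta(1-\eta)<\alpha$.

\medskip
Note that \textbf{(E)} implies \textbf{(F)}. Positive constants $c,c_1,\dots$ may vary from line to line. They depend only on $d,\alpha,\beta,\eta,\gamma,K,C_1,C_2,h_1(1),\dots,h_d(1)$, and on $\eps$ and $n$ where these appear.

\subsection{Main statements}
Put
\begin{align*}
\eps_A&=\min\Big\{\frac{\eta(\alpha\wedge1)}{\beta\vee1},\ \frac{\alpha+\gamma-1}{\alpha\vee\gamma}\Big\},\\
\eps_B&=\min\Big\{(\beta\wedge1)\Big(\frac{\eta}{\beta\vee1}+\frac1\beta-\frac1\alpha\Big),\ \Big(1\wedge\frac\beta\gamma\Big)\Big(1+\frac\gamma\beta-\frac1\alpha\Big)\Big\}.
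\end{align*}
Condition \textbf{(E)} is equivalent to $\eps_B>0$. If $\alpha=\beta$, then $\eps_A=\eps_B$.

\begin{theorem}\label{thm1}
Assume \textbf{(C)}, \textbf{(D)}, and either \textbf{(A)} with $\alpha+\gamma>1$, or \textbf{(B)} with \textbf{(E)}. Then \eqref{main} has a unique weak solution for every $x$. It is a Markov process with a transition density $u_t(x,y)=\wt u_t(x,y)+\wt q_t(x,y)$, where
\begin{equation}\label{res}
\int_{\R^d}|\wt q_t(x,y)|\,dy\le ct^\eps,\qquad x\in\R^d,\quad t>0.
\end{equation}
Here $\eps$ is any number from $(0,\eps_A)$ in the case \textbf{(A)}, and from $(0,\eps_B)$ in the case \textbf{(B)}. In the case \textbf{(B)} one can take $\eps=\eps_B$ if $\beta\notin\{1,\gamma\}$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains \cite[Theorem 2.1]{KKR24}. Indeed, the hypotheses there give \textbf{(C)} with $\gamma=1$. They also state that $A_t(x)=(D\chi_{-t})(\chi_t(x))A(\chi_t(x))$ is locally $\eta$-H\"older in $t$, uniformly in $x$. Since $|D\chi_{-t}-I|\le c|t|$ for $|t|\le1$, this gives \textbf{(D)}. For $\gamma=1$, condition \textbf{(E)} reduces to \eqref{oldE}, and $\eps_B$ reduces to \eqref{best}. The exponent of \cite{KKR24} satisfies, in the two cases,
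$$
\eps_0\le\frac{\alpha}{2(d+3)}\cdot\frac{\eta}{\beta\vee1},\qquad
\eps_0\le\frac{\alpha}{2(d+3)}\Big(\frac{\eta}{\beta\vee1}+\frac1\beta-\frac1\alpha\Big).
$$
Thus $\eps_A$, respectively $\eps_B$, is at least $(d+3)\eps_0$.
\end{remark}

To go beyond \textbf{(E)}, put $\theta_0=\theta_{0,0}=1/\beta$ and, for $n\ge1$,
$$
\theta_{n,0}=\frac1\beta+\eta\theta_{n-1},\qquad \theta_{n,m}=1+\gamma\theta_{n-1,m-1}\quad(1\le m\le n),\qquad\theta_n=\min_{0\le m\le n}\theta_{n,m}.
$$
Then
\begin{equation}\label{rec}
\theta_n=\min\{1/\beta+\eta\theta_{n-1},\ 1+\gamma\theta_{n-1}\}.
\end{equation}
Let $n_*=\inf\{n:\theta_n>1/\alpha\}\ge1$. Under \textbf{(F)} the sequence $\theta_n$ increases to $\min\{1/(\beta(1-\eta)),1/(1-\gamma)\}\in(1/\alpha,\infty]$, so $n_*<\infty$. If \textbf{(F)} fails, then by induction $n_*=\infty$. For finite $n_*$ define
$$
\eps_P=\min_{0\le m\le n_*}\Big(1\wedge\frac{\beta}{\gamma^m}\Big)\Big(\theta_{n_*,m}-\frac1\alpha\Big)>0.
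$$

\begin{theorem}\label{thm2}
Assume \textbf{(B)}, \textbf{(C)}, \textbf{(F)}. Let $X$ be any weak solution to \eqref{main} and $t>0$. Then $X_t$ and $Y^{n_*}_t$ have densities $u_t(x,\cdot)$ and $u^*_t(x,\cdot)$, and
$$
\int_{\R^d}|u_t(x,y)-u^*_t(x,y)|\,dy\le ct^\eps
$$
for every $\eps\in(0,\eps_P)$. One can take $\eps=\eps_P$ if $\eta<1$ and $\beta\notin\{1,\gamma,\dots,\gamma^{n_*}\}$.
\end{theorem}

The exponents $\eps_B,\eps_P$, the condition \textbf{(E)} and the number $n_*$ cannot be improved.

\begin{theorem}\label{thm3}
Let $0<\alpha\le\beta<2$, $\eta,\gamma\in(0,1]$ and $x=0$. Each of the following holds for a suitable noise whose coordinates are $\alpha$-stable or $\beta$-stable.
\begin{itemize}
\item[(i)] Let $d\ge3$. There are coefficients satisfying \textbf{(C)}, \textbf{(D)} such that \eqref{main} has a unique solution and, for all small $t$,
$$
\TV\big(X_t,\chi_t+A(\chi_t)Z_t\big)\ge ct^{\eps_B\vee0}.
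$$
If $\gamma=1$, the drift can be taken constant.
\item[(ii)] Let $n$ be an integer with $1\le n\le n_*$, and let $d\ge2n+1$. There are $K,c$ such that for every small $t$ one can find Lipschitz coefficients which satisfy \textbf{(C)} with this $K$, and for which
$$
\TV(X_t,Y^n_t)\ge c\quad\text{if }n<n_*,\qquad \TV(X_t,Y^n_t)\ge ct^{\eps_P}\quad\text{if }n=n_*.
$$
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) with $\gamma=1$ shows that \eqref{best} is optimal already under the hypotheses of \cite{KKR24}. Applying (i) to the pairs $(\alpha,\alpha)$ and $(\beta,\beta)$, we see that $\eps_A$ is optimal in the case \textbf{(A)} if $\beta\le1$ or $1\le\alpha\le\beta<2$. We do not claim this for $\alpha<1<\beta$. In (ii) the coefficients depend on $t$, so this part concerns bounds which, like ours, are uniform over the class \textbf{(C)}. Theorem \ref{thm2} does not assert uniqueness, which is classical when $\eta=\gamma=1$.
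\end{remark}

\section{Proofs}\label{s3}
\subsection{Scales and tail estimates}\label{s31}
Throughout this section we assume \textbf{(C)}, and either \textbf{(A)} with $\alpha+\gamma>1$, or \textbf{(B)} with \textbf{(F)}. By $t_0\le1$ we denote a sufficiently small constant. Since $\TV\le2$, the upper bounds need only be proved for $t\le t_0$.

Let $\rho_i(t)=h_i^{-1}(1/t)$. By \eqref{wsc}, $c^{-1}t^{1/\alpha}\le\rho_i(t)\le ct^{1/\beta}$ for $t\le t_0$. Define
\begin{align*}
&p=\alpha,\quad r(t)=R(t)=\rho_1(t),\quad w_i(t)=1&&\text{in the case \textbf{(A)}},\\
&p=\beta,\quad r(t)=t^{1/\alpha},\quad R(t)=t^{1/\beta},\quad w_i(t)=\min_{t\le s\le1}\frac{h_i(1)}{sh_i(s^{1/\alpha})}&&\text{in the case \textbf{(B)}}.
\end{align*}
The following properties, for $t\le t_0$, are direct consequences of \eqref{wsc}. The functions $r,w_i$ are non-decreasing, $w_i\le1$, $r\le R\le1$, $r(t)\le cr(t/2)$, $c^{-1}r\le\rho_i\le cR$, and
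\begin{gather}
c^{-1}\le tw_i(t)h_i(r(t))\le c,\label{S1}\\
th_i(u)\le c\big((R(t)/u)^p+t\big),\qquad u\ge R(t).\label{S2}
\end{gather}
Moreover,
\begin{equation}\label{S3}
t+tr(t)^{\gamma-1}+r(t)^\eta+\big(R(t)r(t)^{\eta-1}\big)^{p\wedge1}\le ct^\kappa,
\end{equation}
where in the cases \textbf{(A)} and \textbf{(B)}, respectively,
$$
\kappa=\frac{\alpha+\gamma-1}{\alpha}\wedge\frac{\eta(\alpha\wedge1)}\beta,\qquad
\kappa=\frac{\alpha+\gamma-1}{\alpha}\wedge\Big[(\beta\wedge1)\Big(\frac1\beta-\frac{1-\eta}\alpha\Big)\Big].
$$
In both cases $0<\kappa\le1$.

Our hypotheses persist, with a larger $K$, if $\alpha$ and $\eta$ are slightly decreased or $\beta<2$ is slightly increased. The exponents $\eps_A,\eps_B$ change continuously. A small decrease of $\eta$ or increase of $\beta$ does not change $n_*$, and changes $\eps_P$ continuously. We may therefore assume that $p\notin\{1,\gamma\}$, and that $\eta<1$ in the case \textbf{(A)}. In Theorem \ref{thm2} we may assume that $\eta<1$ and $\beta\notin\{1,\gamma,\dots,\gamma^{n_*}\}$. Under these restrictions we prove the bounds with $\eps=\eps_A,\eps_B,\eps_P$.

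For a process $H$ on a given time interval put $H^*=\sup_s|H_s|$. For a random variable $\xi\ge0$ and a number $a>0$, both depending on $t$, we write $\xi\prec a$ if
$$
\P(\xi>\lambda)\le c\big((a/\lambda)^p+t\big),\qquad\lambda>0.
$$
For $q>0$, $q\ne p$, we have $\int_0^1(1\wedge v^pu^{-p/q})\,du\le c(1\wedge v^{p\wedge q})$, $v\ge0$. Integrating the tail, we get
\begin{equation}\label{mom}
\xi\prec a\quad\Longrightarrow\quad\E\big[1\wedge(\xi/\lambda)^q\big]\le c\big((a/\lambda)^{p\wedge q}+t\big),\qquad\lambda>0,\quad q\ne p.
\end{equation}
The next lemma is a variant of the weak type inequality for stable integrals, cf.\ \cite{GM83}.

\begin{lemma}\label{tail}
Let $H$ be a bounded, adapted, left continuous matrix valued process on an interval of length $t\le t_0$. Let $M=\int H\,dZ$ and $R=R(t)$. Then for $\lambda>0$
\begin{align}
\P(M^*>\lambda)&\le ct+c\,\E\big[1\wedge(H^*R/\lambda)^p\big],\label{t1}\\
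\E[1\wedge M^*/\lambda]&\le ct+c\,\E\big[1\wedge(H^*R/\lambda)^{p\wedge1}\big].\label{t2}
\end{align}
\end{lemma}
\begin{proof}
It is enough to treat a scalar $H$ and one coordinate $Z^i$. Let $H'=H1_{|H|\le\lambda/R}$. The integrals of $H$ and $H'$ agree outside the event $\{H^*>\lambda/R\}$, whose probability is at most the expectation in \eqref{t1}. Split the jumps $z$ according to whether $|H'_sz|\le\lambda$. By symmetry this produces no drift term. We apply Doob's inequality to the small jumps, and bound the probability of a large jump by the expected number of such jumps. This gives
$$
\P\Big(\Big(\int H'\,dZ^i\Big)^*>\lambda\Big)\le\E\int h_i(\lambda/|H'_s|)\,ds\le\E\big[th_i\big(R\vee(\lambda/H^*)\big)\big].
$$
Now \eqref{S2} yields \eqref{t1}. To get \eqref{t2}, replace $\lambda$ by $\lambda u$ and integrate over $u\in(0,1)$.
\end{proof}

\subsection{The main estimate}
We first consider affine images of a smooth noise. The Fourier argument for jumps truncated at their natural scale is standard, cf.\ \cite{SSW12}.

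\begin{lemma}\label{smooth}
Let $I$ be an interval of length $\tau$, let $r\le1$, and let $w_i>0$ satisfy $c^{-1}\le\tau w_ih_i(r)\le c$. Let $W$ have independent symmetric pure jump L\'evy coordinates with L\'evy measures $w_i1_{|z|\le r}\nu_i(dz)$. Let $H,H'$ be left continuous matrix valued functions on $I$, bounded by $2K$ together with their inverses.
\begin{itemize}
\item[(a)] For non-random $H$, the vector $r^{-1}\int_IH\,dW$ has a smooth density $g_H$, whose derivatives of order one and two have $L_1$-norms at most $c$.
\item[(b)] Let $V=m+\int_IH\,dW$ and $V'=m'+\int_IH'\,dW$, where $(m,m',H,H')$ is independent of the increments of $W$ on $I$. Then $V,V'$ have densities and
$$
\TV(V,V')\le c\,\E\big[1\wedge|V-V'|/r\big]+c\,\E(H-H')^*.
$$
\end{itemize}
\end{lemma}
\begin{proof}
For non-random $H$ the characteristic function in (a) is $e^{-\Psi_H}$, where
$$
\Psi_H(\xi)=\frac1\tau\int_I\sum_i\Psi_i\big((H_s^T\xi)_i\big)\,ds,\qquad\Psi_i(v)=\tau w_i\int_{|z|\le r}\Big(1-\cos\frac{vz}r\Big)\nu_i(dz).
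$$
Put $k_i(u)=u^{-2}\int_{|z|\le u}z^2\nu_i(dz)$ and $\lambda=(C_1/2)^{1/\alpha}$. For $u\le1$ we have
$$
2h_i(u)\le h_i(\lambda u)\le\lambda^{-2}k_i(u)+h_i(u),
$$
so $k_i(u)\ge\lambda^2h_i(u)$. Hence $\Psi_i(v)\ge\frac13\tau w_ik_i(r/|v|)\ge c|v|^\alpha$ for $|v|\ge1$, and thus $\Psi_H(\xi)\ge c_1|\xi|^\alpha-c_2$.

We also have $|\Psi_i'(v)|\le c|v|$ and $|\Psi_i^{(k)}|\le c$ for $k\ge2$. Consequently each derivative of $\Psi_H$ and of $(\Psi_H-\Psi_{H'})/(H-H')^*$, including the one of order zero, is bounded by a constant times $1+|\xi|^2$. So the functions $e^{-\Psi_H}$ and $(e^{-\Psi_H}-e^{-\Psi_{H'}})/(H-H')^*$ lie in a fixed bounded subset of the Schwartz space. Fourier inversion gives (a), and also $\|g_H-g_{H'}\|_{L_1}\le c(H-H')^*$.

For (b), condition on $(m,m',H,H')$. The conditional laws have densities, at $L_1$-distance at most $c(1\wedge|m-m'|/r)+c(H-H')^*$. Finally,
$$
|m-m'|\le|V-V'|+\Big|\int_I(H-H')\,dW\Big|,
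$$
and by the It\^o isometry the last term has conditional mean at most $cr(H-H')^*$.
\end{proof}

The following proposition is the key step. It is stated for a possibly degenerate system, so that it applies to a solution and its approximation at once.

\begin{proposition}\label{key}
Let $U$ be a weak solution in $\R^{d'}$ to
$$
dU_s=B(U_s)\,ds+\Sigma(U_{s-})\,dZ_s,
$$
where $|\Sigma|\le K$, $|\Sigma(x)-\Sigma(y)|\le K|x-y|^\eta$ and $|B(x)-B(y)|\le K\omega(|x-y|)$. Let $\pi,\pi':\R^{d'}\to\R^d$ be coordinate projections such that $|(\pi\Sigma)^{-1}|,|(\pi'\Sigma)^{-1}|\le K$. Then $\pi U_t$ and $\pi'U_t$ have densities for every $t>0$, and for $t\le t_0$
$$
\TV(\pi U_t,\pi'U_t)\le c\Big(t^\kappa+\E\Big[1\wedge\frac{|\pi U_t-\pi'U_t|}{r(t)}\Big]+\E\sup_{s\le t}|(\pi-\pi')\Sigma(U_{s-})|\Big).
$$
The constants may also depend on $d'$.
\end{proposition}
\begin{proof}
\emph{Step 1: nested noises.} Enlarge the probability space by attaching to every jump of $Z$ an independent mark, uniform on $[0,1]$ and revealed at the time of the jump. The marked jumps form a Poisson random measure with respect to the enlarged filtration $(\mathcal F_s)$.

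Fix $t>0$. For $\tau\le t\wedge t_0$ let $I_\tau=(t-\tau,t]$. Select the jumps of $Z^i$ in $I_\tau$ which have size at most $r(\tau)$ and mark at most $w_i(\tau)$, $i=1,\dots,d$. Let $W^\tau$ be the compensated sum of the selected jumps. Let $\mathcal G_\tau$ be generated by $\mathcal F_{t-\tau}$ and by the marked jumps in $I_\tau$ which are not selected. Then $W^\tau$ is independent of $\mathcal G_\tau$, and by \eqref{S1} it satisfies the assumptions of Lemma \ref{smooth} on $I_\tau$.

Since $r$ and $w_i$ are non-decreasing, a jump selected for $\tau/2$ is also selected for $\tau$. Therefore $\mathcal G_\tau\subset\mathcal G_{\tau/2}$, and $W^\tau-W^{\tau/2}$ is $\mathcal G_{\tau/2}$-measurable.

\emph{Step 2: affine approximation.} Write $r=r(\tau)$ and $R=R(\tau)$. Let $B_r,\Sigma_r$ be mollifications of $B,\Sigma$ at the scale $r$. They are globally Lipschitz, $|B-B_r|\le Kr^\gamma$ and $|\Sigma-\Sigma_r|\le Kr^\eta$. Let $\bar U$ be the strong solution on $I_\tau$ to
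$$
d\bar U_s=B_r(\bar U_s)\,ds+\Sigma_r(\bar U_{s-})\,d(Z-W^\tau)_s,\qquad\bar U_{t-\tau}=U_{t-\tau}.
$$
It is $\mathcal G_\tau$-measurable. Put
$$
H^\tau_s=\Sigma_r(\bar U_{s-}),\qquad J_s=\int_{t-\tau}^sH^\tau\,dW^\tau,\qquad V^\tau=\bar U_t+J_t.
$$
By Doob's inequality and \eqref{S1}, the variable $\zeta=1+J^*/r$ satisfies $\E\zeta\le c$. The error $N=U-\bar U-J$ equals
$$
N_s=\int_{t-\tau}^s\big(B(U_v)-B_r(\bar U_v)\big)\,dv+\int_{t-\tau}^s\big(\Sigma(U_{v-})-H^\tau_v\big)\,dZ_v.
$$
Let $\sigma=t\wedge\inf\{s:|N_s|>r\}$. For $v\le\sigma$ we have $|U_{v-}-\bar U_{v-}|\le r\zeta$. So up to time $\sigma$ the two integrands are bounded by $cr^\gamma\zeta$ and $cr^\eta\zeta$. Stopping $N$ at $\sigma$ does not change $1\wedge N^*/r$. Hence, by \eqref{t2} and \eqref{S3},
$$
\E[1\wedge N^*/r]\le c\big(\tau r^{\gamma-1}+\tau+(Rr^{\eta-1})^{p\wedge1}\big)\le c\tau^\kappa.
$$
In particular $\P(N^*>r)\le c\tau^\kappa$. On $\{N^*\le r\}$ the second integrand is at most $cr^\eta\zeta$ on the whole of $I_\tau$. Thus
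\begin{equation}\label{approx}
\E\Big[1\wedge\frac{|U_t-V^\tau|}{r(\tau)}\Big]+\E\sup_{s\in I_\tau}|\Sigma(U_{s-})-H^\tau_s|\le c\tau^\kappa.
\end{equation}

\emph{Step 3: summation.} For small $t_0$, the matrices $\pi H^\tau_s$, $\pi'H^\tau_s$ and their inverses are bounded by $2K$. We can write
$$
V^\tau=\Big(\bar U_t+\int_{I_\tau}H^\tau\,d(W^\tau-W^{\tau/2})\Big)+\int_{I_{\tau/2}}H^\tau\,dW^{\tau/2}.
$$
By Step 1, the bracket and $H^\tau$ are $\mathcal G_{\tau/2}$-measurable. So Lemma \ref{smooth}(b), with the noise $W^{\tau/2}$, applies to the pair $\pi V^\tau$, $\pi V^{\tau/2}$. Using \eqref{approx} for $\tau$ and $\tau/2$, and $r(\tau)\le cr(\tau/2)$, we get
$$
\TV(\pi V^\tau,\pi V^{\tau/2})\le c\tau^\kappa.
$$
The densities of $\pi V^{2^{-k}\tau}$ therefore converge in $L_1$ as $k\to\infty$. By \eqref{approx} these vectors converge to $\pi U_t$ in probability. Hence $\pi U_t$ has a density and $\TV(\pi U_t,\pi V^\tau)\le c\tau^\kappa$. The same holds for $\pi'$.

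If $t\le t_0$, take $\tau=t$. Lemma \ref{smooth}(b) for the pair $\pi V^t$, $\pi'V^t$, together with \eqref{approx}, completes the proof.
\end{proof}

\subsection{Uniqueness of the marginal laws}
H\"older drifts are not covered by \cite{KKR24}, so we include a proof of uniqueness. As in \cite{BP09}, the difference of two solutions is bounded by a small multiple of itself. In place of the Lipschitz property of $b$ we use
\begin{equation}\label{om}
\omega(u)\le\ell^\gamma+\ell^{\gamma-1}u,\qquad u\ge0,\quad0<\ell\le1.
\end{equation}

\begin{lemma}\label{uniq}
Under the assumptions of Theorem \ref{thm1}, two weak solutions with the same initial law have the same one-dimensional marginal laws.
\end{lemma}
\begin{proof}
Let $\Delta_s$ be the difference of the two laws at time $s$, and let $\Theta(t)$ be the supremum of the total variation norms of $\Delta_s$, $s\le t$. Denote the columns of $A$ by $a_j$. The generator is
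$$
Qg(x)=b(x)\cdot\nabla g(x)+\frac12\sum_j\int\big(g(x+a_j(x)z)+g(x-a_j(x)z)-2g(x)\big)\,\nu_j(dz).
$$
Fix $t\le t_0$ and $f\in C_c^\infty(\R^d)$ with $|f|\le1$. Let $\tau\le t$, and let $r,R,\rho_j$ be evaluated at $\tau$. Put
$$
\lambda=\tau^\delta,\qquad\ell=R/\lambda,\qquad\ell_j=\lambda^{-1/4}\rho_j.
$$
If $\delta>0$ and then $t_0$ are small enough, we have
\begin{equation}\label{u1}
\ell_j\le\ell\le1,\qquad(\ell^\eta+\tau^\eta)R\le\lambda r,\qquad\tau\ell^\gamma\le\lambda r.
\end{equation}
In the case \textbf{(B)} this follows from \textbf{(E)}. In the case \textbf{(A)} it follows from $R=r$ and $\alpha+\gamma>1$.

\emph{Step 1: a test function.} Take $\phi\in C_c^\infty(\R^d)$, supported in $\{|x|\le c_0\}$, with $\sum_{k\in\mathbb Z^d}\phi(\cdot-k)=1$. For $y\in\ell\mathbb Z^d$ choose a solution $y_s$ of \eqref{ode} with $y_{t-\tau}=y$. For $s\in[t-\tau,t-\tau/2]$ put
$$
\phi_y(s,x)=\phi\Big(\frac{x-y_s}\ell\Big),\qquad F_y(s,x)=\E f\big(x+y_t-y_s+A(y)Z_{t-s}\big),
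$$
and let $v^\tau=\sum_y\phi_yF_y$. This sum is locally finite.

Suppose that two solutions of \eqref{ode} are within $c\ell$ of each other at some time in $[t-\tau,t]$. By \eqref{om}, \eqref{u1} and Gronwall's lemma they stay within $c_1\ell$ on this interval. Their difference then varies by at most $c_2\tau\ell^\gamma\le c_2\lambda r$.

Given $(s,x)$, let $\chi$ be any solution with $\chi_s=x$. Call $y$ \emph{near} if $|x-y_s|\le(c_0+K+1)\ell$. By the preceding observation the number of near $y$ is at most $c$, so $|v^\tau|\le c$. Comparing $\phi_y(s,x)$ with $\phi((\chi_{t-\tau}-y)/\ell)$, we also get $|\sum_y\phi_y(s,x)-1|\le c\lambda$. For near $y$, using \textbf{(D)} and \eqref{u1},
\begin{equation}\label{u2}
|A(x)-A(y)|\le\frac{c\lambda r}R,\qquad|b(x)-b(y_s)|\le\frac{c\lambda r}\tau,\qquad|x+y_t-y_s-\chi_t|\le c\lambda r.
\end{equation}
Apply Proposition \ref{key} at time $t-s$ to the system with constant coefficients $(x+y_t-y_s+A(y)Z,\ \chi_t+A(x)Z)$, and use \eqref{t2} and \eqref{u2}. After summation over $y$ we obtain
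\begin{equation}\label{u3}
\big|v^\tau(s,x)-\E f(\chi_t+A(x)Z_{t-s})\big|\le c(\tau^\kappa+\lambda^{p\wedge1}).
\end{equation}

\emph{Step 2: the error in the backward equation.} We claim that
\begin{equation}\label{u4}
|(\partial_s+Q)v^\tau|\le c\lambda^{\alpha/4}/\tau.
\end{equation}
By Lemma \ref{smooth}(a) in dimension one, applied to the jumps of size at most $\rho_i$, the $k$-th derivative of the density of $Z^i_{t-s}$ has $L_1$-norm at most $c\rho_i^{-k}$, $k=1,2$. With $\|a\|_y=\sum_i|(A(y)^{-1}a)_i|/\rho_i$, the directional derivatives therefore satisfy
$$
|\partial_aF_y|\le c\|a\|_y,\qquad|\partial_a\partial_{a'}F_y|\le c\|a\|_y\|a'\|_y.
$$
Here $\|a\|_y\le c|a|/r$ and $\|a_j(y)\|_y=1/\rho_j$. For near $y$, \eqref{u2} gives $\|a_j(x)-a_j(y)\|_y\le c\lambda/\rho_j$.

Let $Q_y$ be the operator $Q$ with the coefficients frozen at $b(y_s)$, $A(y)$. Then $(\partial_s+Q_y)F_y=0$. Let $Q',Q_y'$ be the operators with the $j$-th integral restricted to $|z|\le\ell_j$. By \eqref{wsc},
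$$
\nu_j(|z|>\ell_j)\le c\lambda^{\alpha/4}/\tau,\qquad\int_{|z|\le\ell_j}z^2\nu_j(dz)\le\lambda^{-1/2}\rho_j^2/\tau.
$$
So $(Q-Q')v^\tau$ and $(\partial_s+Q_y')F_y$ obey the bound in \eqref{u4}. Only near $y$ contribute to $(\partial_s+Q')v^\tau(s,x)$. For such $y$, since $\partial_s\phi_y=-b(y_s)\cdot\nabla\phi_y$, the difference
$$
(\partial_s+Q')(\phi_yF_y)-\phi_y(\partial_s+Q_y')F_y
$$
is the sum of $(b(x)-b(y_s))\cdot\nabla(\phi_yF_y)$, which is bounded by $c\lambda/\tau$, and of
\begin{multline*}
\frac12\sum_j\int_{|z|\le\ell_j}\Big[\phi_y\big(F_++F_--F_y(s,x+a_j(y)z)-F_y(s,x-a_j(y)z)\big)\\
+(\phi_++\phi_--2\phi_y)F_-+(\phi_+-\phi_y)(F_+-F_-)\Big]\,\nu_j(dz).
\end{multline*}
Here $\phi_\pm,F_\pm$ are the values of $\phi_y,F_y$ at $(s,x\pm a_j(x)z)$. Differentiating along the segment from $a_j(y)$ to $a_j(x)$, we bound the first term in the square bracket by $c\lambda z^2/\rho_j^2$. The other two are bounded by $cz^2(\ell^{-2}+\ell^{-1}\rho_j^{-1})\le c\lambda z^2/\rho_j^2$. The integrals are thus at most $c\lambda^{1/2}/\tau$, which proves \eqref{u4}.

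\emph{Step 3: conclusion.} Let $\tau_k=2^{-k}t$ and $m_k=\int v^{\tau_k}(t-\tau_k,x)\,\Delta_{t-\tau_k}(dx)$. Then $m_0=0$. Apply the It\^o formula to $v^{\tau_k}$ on $[t-\tau_k,t-\tau_{k+1}]$ for both solutions. By \eqref{u4} the local martingales are bounded. At the time $t-\tau_{k+1}$ compare $v^{\tau_k}$ with $v^{\tau_{k+1}}$ by means of \eqref{u3}. For some constant $\delta'>0$ this gives
$$
|m_{k+1}-m_k|\le c\tau_k^{\delta'}\Theta(t).
$$
By \eqref{u3}, $v^{\tau_k}(t-\tau_k,\cdot)\to f$ boundedly and locally uniformly. The solutions a.s.\ do not jump at $t$, so $m_k\to\int f\,d\Delta_t$. Taking the supremum over $f$ and over times up to $t$, we get $\Theta(t)\le ct^{\delta'}\Theta(t)$. Hence $\Theta(t_1)=0$ for some $t_1>0$ which does not depend on the initial law, and we iterate.
\end{proof}

\subsection{Proofs of the main results}
Let $t\le t_0$, $r=r(t)$, $R=R(t)$ and $D_n=\sup_{s\le t}|X_s-Y^n_s|$. By \eqref{om} with $\ell=r$, \eqref{S3} and Gronwall's lemma, $D_0\le cr+c(\int A(X_-)\,dZ)^*$. So \eqref{t1} gives
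\begin{equation}\label{D0}
D_0\prec R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
The coefficients are continuous and of at most linear growth, so weak solutions exist by the usual compactness argument. A weak solution, shifted by a time $s$ and reweighted by a bounded $\mathcal F_s$-measurable density, is again a weak solution. Hence Lemma \ref{uniq} implies uniqueness in law and the Markov property, as in \cite[Theorem 4.4.2]{EK86}.

For fixed $t$ apply Proposition \ref{key} to $U_s=(X_s,\chi_t+A(\chi_t)Z_s)$. It shows that $X_t$ has a density. For $t\le t_0$ we estimate the two expectations in the proposition. We have
$$
X_t-\chi_t-A(\chi_t)Z_t=\int_0^t\big(b(X_s)-b(\chi_s)\big)\,ds+\int_0^tH_s\,dZ_s,
$$
where $H_s=A(X_{s-})-A(\chi_t)$ satisfies $H^*\le K(D_0^\eta+t^\eta)$.

The first integral is at most $KtD_0^\gamma$ outside the event $\{D_0>1\}$, which has probability at most $c(R^p+t)$. By \eqref{D0} and \eqref{mom},
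$$
\E[1\wedge tD_0^\gamma/r]\le c(tR^\gamma/r)^{1\wedge(p/\gamma)}+ct.
$$
By \eqref{t2}, the boundedness of $H$, and $r\le R$,
\begin{align*}
\E\Big[1\wedge\frac1r\Big|\int_0^tH\,dZ\Big|\Big]+\E H^*&\le ct+c\,\E\big[1\wedge(H^*R/r)^{p\wedge1}\big]\\
&\le ct+c\big((R^\eta+t^\eta)R/r\big)^{p\wedge1}.
\end{align*}
The last step is \eqref{mom} with $q=\eta(p\wedge1)$, and it requires $q<p$. This fails only in the case \textbf{(B)} with $\eta=1$, $\beta<1$. Then we use $H^*\le c(D_0^\beta+t)$ instead, and we obtain the same bound because $R^\beta=t$. Altogether,
$$
\int_{\R^d}|\wt q_t(x,y)|\,dy\le c\Big(t^\kappa+R^p+\big((R^\eta+t^\eta)R/r\big)^{p\wedge1}+(tR^\gamma/r)^{1\wedge(p/\gamma)}\Big).
$$
In the case \textbf{(B)} we have $R^p=t$ and $\eps_B\le\kappa\le1$, so the right hand side is at most $ct^{\eps_B}$. In the case \textbf{(A)} we have $c^{-1}t^{1/\alpha}\le r=R\le ct^{1/\beta}$ and $\eps_A\le\kappa\wedge(\alpha/\beta)$, so it is at most $ct^{\eps_A}$.
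\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $n=n_*$. By \eqref{ode} and \eqref{picard}, the process $U=(X,Y^0,\dots,Y^n)$ solves a system of the kind considered in Proposition \ref{key}. The noise coefficients of $X$ and $Y^n$ are $A(X)$ and $A(Y^{n-1})$. Thus $X_t$ and $Y^n_t$ have densities, and for $t\le t_0$
\begin{equation}\label{p1}
\TV(X_t,Y_t^n)\le c\big(t^\kappa+\E[1\wedge D_n/r]+\E[1\wedge D_{n-1}^\eta]\big).
\end{equation}
Put $M_0=D_0$ and $M_k=\big(\int(A(X_-)-A(Y^{k-1}_-))\,dZ\big)^*$, so that
\begin{equation}\label{p2}
D_k\le Kt\,\omega(D_{k-1})+M_k.
\end{equation}

We claim that $M_k\prec t^{\theta_{k,0}}$ and $D_k\prec t^{\theta_k}$. For $k=0$ this is \eqref{D0}. Suppose it holds for $k-1$. By \eqref{t1}, and \eqref{mom} with $q=\eta\beta<\beta$,
$$
\P(M_k>\lambda)\le ct+c\,\E\big[1\wedge(D_{k-1}^\eta t^{1/\beta}/\lambda)^\beta\big]\le ct+c(t^{\theta_{k,0}}/\lambda)^\beta.
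$$
Since $\theta_{k-1}\ge1/\beta$, we have $\P(D_{k-1}>1)\le ct$. Since $\gamma\le1$, we also have $tD_{k-1}^\gamma\prec t^{1+\gamma\theta_{k-1}}$. The claim now follows from \eqref{p2} and \eqref{rec}.

Outside an event of probability at most $ct$, all of $D_0,\dots,D_{n-1}$ are at most $1$. Iteration of \eqref{p2} then gives
$$
D_n\le cM_n+c\sum_{m=1}^nt^{1+\gamma+\dots+\gamma^{m-1}}M_{n-m}^{\gamma^m}.
$$
Note that $\theta_{n,m}=1+\gamma+\dots+\gamma^{m-1}+\gamma^m\theta_{n-m,0}$. Applying \eqref{mom} with $q=\gamma^m\ne\beta$ to each term, we get $\E[1\wedge D_n/r]\le c(t^{\eps_P}+t)$. Similarly,
$$
\E[1\wedge D_{n-1}^\eta]\le\E\big[1\wedge(D_{n-1}^\eta R/r)^{\beta\wedge1}\big]\le c\big(t^{(\beta\wedge1)(\theta_{n,0}-1/\alpha)}+t\big).
$$
Finally, $\theta_{n-1}\le1/\alpha$ by the minimality of $n$. Hence $\theta_{n,0}\le1/\beta+\eta/\alpha$ and $\theta_n\le1+\gamma/\alpha$, which gives $\eps_P\le\kappa\le1$. So the right hand side of \eqref{p1} is at most $ct^{\eps_P}$.
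\end{proof}

\section{Examples}\label{s4}
The first example illustrates the results. Examples \ref{exb} and \ref{exA} treat the two terms of $\eps_B$ and prove Theorem \ref{thm3}(i). Example \ref{exchain} proves Theorem \ref{thm3}(ii). To pass to higher dimensions one adds decoupled coordinates.

\begin{example}
For $d=3$, coordinates which are $3/2$-stable, and smooth bounded coefficients with bounded derivatives, \cite{KKR24} gives $\eps_0=1/12$, while the optimal exponent is $2/3$.

For $\eta=\gamma=1$ and arbitrary $\alpha\le\beta$ we have
$$
n_*=\Big\lfloor(\beta\vee1)\Big(\frac1\alpha-\frac1\beta\Big)\Big\rfloor+1,\qquad\eps_P=(\beta\wedge1)\Big(\frac{n_*}{\beta\vee1}+\frac1\beta-\frac1\alpha\Big).
$$
This covers the last example of \cite{KKR24}, where $A=I$, $b(x)=Bx$ generates a rotation, and \eqref{oldE} fails. The principal part is then the density of
$$
e^{tB}x+\sum_{k=0}^{n_*-1}\frac{B^k}{k!}\int_0^t(t-s)^k\,dZ_s.
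$$
\end{example}

From now on $x=0$ and $t$ is small. The letters $S$ and $T$, possibly with indices, denote independent symmetric stable processes with characteristic exponents $|\xi|^\beta$ and $|\xi|^\alpha$. For fixed $a\in(0,1)$, $C\ge1$, and all $z\ge t^{1/\beta}$,
\begin{equation}\label{st}
\P\Big(\sup_{s\le t}|S_s|\ge z\Big)\le c_1tz^{-\beta},\qquad\P\big(S_s\ge Cz\text{ for all }s\in[at,t]\big)\ge c_2tz^{-\beta},
\end{equation}
where $c_2$ depends on $a,C$. The first bound is standard. The second follows from the first, the tail asymptotics of $S_{at}$, and the independence of increments. We put $v=1$ if $\beta\ge1$, and $v=0$ if $\beta<1$. All the systems below are triangular, so their solutions are unique.

\begin{example}\label{exb}
Let $Z=(S,T)^T$, $A=I$ and $b(x)=(0,|x_1|^\gamma)^T$. Then \textbf{(C)}, \textbf{(D)} hold and $\chi\equiv0$. Put $\delta=1+\gamma/\beta-1/\alpha$ and $\xi=\int_0^1|S_s|^\gamma ds$. The second coordinate of $t^{-1/\alpha}X_t$ has the law of $T_1+t^\delta\xi$. Hence
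$$
\TV(X_t,Z_t)\ge\P(T_1+t^\delta\xi>0)-\tfrac12\ge c\,\E[1\wedge t^\delta\xi].
$$
By \eqref{st}, $\P(\xi\ge u)\ge cu^{-\beta/\gamma}$ for $u\ge1$. Taking $u=1$ and $u=1\vee t^{-\delta}$, we get
$$
\TV(X_t,Z_t)\ge c(1\wedge t^\delta)^{1\wedge(\beta/\gamma)}.
$$
If $\beta=\gamma$ and $\delta>0$, integration of the tail gives $ct^\delta\log(1/t)$. So the endpoint $\eps=\eps_B$ can indeed fail for exceptional indices.
\end{example}

\begin{example}\label{exA}
Let $Z=(S,S',T)^T$, $a(u)=|u|^\eta\wedge1$ and
$$
b=\begin{pmatrix}1-v\\0\\0\end{pmatrix},\qquad A(x)=\begin{pmatrix}1&0&0\\0&1&0\\0&a(x_1)&1\end{pmatrix}.
$$
Then \textbf{(C)}, \textbf{(D)} hold. Put $\delta=\eta/(\beta\vee1)+1/\beta-1/\alpha$, $\lambda=1\wedge t^\delta$, $a_t=a((1-v)t)$ and $\zeta=\lambda t^{-\delta-1/\alpha}\le t^{-1/\alpha}$. Consider the test function
$$
f(y)=\cos\big(vt^{-1/\beta}y_2+\zeta(y_3-a_ty_2)\big).
$$
Conditioning on $S$, we obtain
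$$
\E f(\chi_t+A(\chi_t)Z_t)-\E f(X_t)=e^{-t\zeta^\alpha}\,\E\Big[e^{-v}-\exp\Big(-\int_0^1|v+\lambda H_s|^\beta ds\Big)\Big],
$$
where $H_s=t^{-\eta/(\beta\vee1)}\big(a((1-v)ts+S_{ts})-a_t\big)$. The square bracket is non-negative, because $H\ge0$ when $v=1$.

If $\beta\ge1$, then by \eqref{st} we have $H\ge1$ on $[1/2,1]$ with probability at least $c$. If $\beta<1$, then $\sup_{s\le t}|S_s|\le t/4$ with probability tending to one, and on this event $|H|\ge1-2^{-\eta}$ on $[0,1/4]$. In both cases
$$
\TV\big(X_t,\chi_t+A(\chi_t)Z_t\big)\ge c(1\wedge t^\delta)^{\beta\wedge1}.
$$
For $\gamma=1$ the minimum in $\eps_B$ is attained by the first term, so this example alone suffices.
\end{example}

\begin{example}\label{exchain}
Let $1\le n\le n_*$, $Z=(S^0,\dots,S^n,T^1,\dots,T^n)^T$ and $r=t^{1/\alpha}$. We build a chain along which a large value of $S^0$ is passed from one coordinate to the next. The Picard iteration advances by one link at each step, and $Y^n$ misses the last link.

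\emph{The system.} Split $\{1,\dots,n\}$ into two sets $\mathcal N$ and $\mathcal D$, and choose numbers $z_k\ge t^{1/\beta}$ for $k\in\{0\}\cup\mathcal N$. If $n\in\mathcal N$, let $z_n=t^{1/\beta}$. Define the levels
$$
L_0=z_0,\qquad L_k=z_kL_{k-1}^\eta\quad(k\in\mathcal N),\qquad L_k=tL_{k-1}^\gamma\quad(k\in\mathcal D).
$$
We require that
\begin{equation}\label{levels}
L_{k-1}\le1\quad(k\in\mathcal N),\qquad L_k\ge\Lambda r\quad(1\le k<n),
\end{equation}
where $\Lambda$ is a large constant. Let $\Phi(u)=((|u|-1)\vee0)\wedge1$. The solution is $X=(S^0,\dots,S^n,X^1,\dots,X^n)^T$, where, with $X^0=S^0$,
\begin{equation}\label{chain}
dX^k_s=dT^k_s+\begin{cases}L_{k-1}^\eta\,\Phi(X^{k-1}_{s-}/L_{k-1})\,dS^k_s,&k\in\mathcal N,\\[2pt]
3(n+1)L_{k-1}^\gamma\,\Phi(X^{k-1}_s/L_{k-1})\,ds,&k\in\mathcal D.\end{cases}
\end{equation}
For $L>0$ and $\theta\in(0,1]$, the function $L^\theta\Phi(\cdot/L)$ has $\theta$-H\"older constant at most $1$. Also $(A-I)^2=0$. So \textbf{(C)} holds with $K$ depending only on $n$. The coefficients are Lipschitz and $\chi\equiv0$.

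Put $\lambda=1\wedge L_n/r$ and $\Pi=\prod tz_k^{-\beta}$, the product being over $k\in\{0\}\cup\mathcal N$ with $k<n$. Let $q=\beta\wedge1$ if $n\in\mathcal N$, and $q=1$ if $n\in\mathcal D$. We will show that
\begin{equation}\label{low}
\TV(X_t,Y^n_t)\ge c\,\Pi\lambda^q,
\end{equation}
with $c$ and $\Lambda$ depending only on $n,\alpha,\beta$.

\emph{The Picard iterate.} Let $G=\{\sup_{s\le t}|T^k_s|\le L_k,\ 1\le k<n\}$. Then $\P(G^c)\le c\Lambda^{-\alpha}\le1/2$. Let $\hat X^k$ be the coordinate of $Y^k$ which corresponds to $X^k$. Then $\hat X^0=0$, and $\hat X^k$ is given by \eqref{chain} with $\hat X^{k-1}$ in place of $X^{k-1}$. By induction, on $G$ we have $\hat X^k=T^k$ on $[0,t]$ for $1\le k<n$. Hence $\hat\Phi_s:=\Phi(\hat X^{n-1}_s/L_{n-1})$ vanishes on $[0,t]$ if $G$ occurs.

\emph{The solution.} Put $\Phi_s=\Phi(X^{n-1}_s/L_{n-1})$ and $s_k=(k+1)t/(n+1)$. For $k<n$ let
\begin{gather*}
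\Gamma_k=\{S^j_t\ge z_j\text{ for all }j\in\{0\}\cup\mathcal N,\ j\le k\},\\
E_k=G\cap\Gamma_k\cap\{X^k\ge2L_k\text{ on }[s_k,t]\}.
\end{gather*}
By \eqref{st}, $\P(E_0)\ge ctz_0^{-\beta}$. If $k\in\mathcal D$, then $E_{k-1}\subset E_k$ by \eqref{chain}.

If $k\in\mathcal N$, condition on all the noises except $S^k$. The variables $S^k_{s_{k-1}}$ and $\int_0^{s_{k-1}}\Phi(X^{k-1}_{s-}/L_{k-1})\,dS^k_s$ are then symmetric stable with scale at most $z_k$. For a large constant $C$, both exceed $-Cz_k$ with probability at least $1/2$. Independently of this, by \eqref{st}, $S^k_s-S^k_{s_{k-1}}\ge(C+3)z_k$ for all $s\in[s_k,t]$ with probability at least $ctz_k^{-\beta}$. These two events and $E_{k-1}$ imply $E_k$. Therefore $\P(E_{n-1})\ge c\Pi$. On the other hand, $\Gamma=\Gamma_{n-1}$ is independent of $G$, and $\P(\Gamma)\le c_1\Pi$.

\emph{The test function.} The first $n+1$ coordinates of $X_t$ and $Y^n_t$ coincide and determine $\Gamma$. Let $\zeta=\lambda/L_n\le1/r$. We use the following function of $X_t$, and the same function of $Y^n_t$:
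$$
1_\Gamma\sin\frac{\zeta X^n_t}{3(n+1)}\quad(n\in\mathcal D),\qquad-1_\Gamma\cos\big(\zeta X^n_t+vt^{-1/\beta}S^n_t\big)\quad(n\in\mathcal N).
$$
Integrating out $T^n$ and $S^n$, we get $\TV(X_t,Y^n_t)\ge e^{-1}\big|\E[1_\Gamma(F(\Phi_\cdot)-F(\hat\Phi_\cdot))]\big|$, where, respectively,
$$
F(\varphi)=\sin\Big(\frac\lambda t\int_0^t\varphi_s\,ds\Big),\qquad F(\varphi)=e^{-v}-\exp\Big(-\frac1t\int_0^t(v+\lambda\varphi_s)^\beta ds\Big).
$$
In both cases $F(0)=0$, and $0\le F(\varphi)\le c\lambda^q$ for $0\le\varphi\le1$. On $E_{n-1}$ we have $\Phi_s=1$ for $s\in[s_{n-1},t]$, so $F(\Phi_\cdot)\ge c\lambda^q$. Thus
$$
\E[1_\Gamma F(\Phi_\cdot)]\ge c_1\Pi\lambda^q,\qquad\E[1_\Gamma F(\hat\Phi_\cdot)]\le c\lambda^q\,\P(\Gamma)\P(G^c)\le c_2\Lambda^{-\alpha}\Pi\lambda^q.
$$
For large $\Lambda$ this proves \eqref{low}.

\emph{Choice of the parameters.} In the \emph{basic choice} we put $k$ in $\mathcal N$ if the first term attains the minimum in \eqref{rec} for $\theta_k$, and in $\mathcal D$ otherwise. We take $z_k=t^{1/\beta}$ for $k\ge1$, and $z_0=\Lambda't^{1/\beta}$. Then $L_k$ equals $t^{\theta_k}$ times a positive power of $\Lambda'$. Since $\theta_k\le1/\alpha$ for $k<n$, condition \eqref{levels} holds for a large constant $\Lambda'$ and small $t$. Moreover $\Pi\ge c$. If $n<n_*$, then $\lambda=1$, and \eqref{low} gives $\TV(X_t,Y^n_t)\ge c$.

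Let now $n=n_*$, so that \textbf{(F)} holds, and let $m$ attain the minimum in $\eps_P$.

\emph{Case 1: $m=0$.} Use the basic choice, but with $n\in\mathcal N$. Then $\lambda^q\ge ct^{(\beta\wedge1)(\theta_{n,0}-1/\alpha)}=ct^{\eps_P}$.

\emph{Case 2: $m\ge1$ and $\gamma^m\le\beta$.} Use the basic choice, but with $n\in\mathcal D$. Then $\lambda^q\ge ct^{1+\gamma\theta_{n-1}-1/\alpha}\ge ct^{\theta_{n,m}-1/\alpha}=ct^{\eps_P}$.

\emph{Case 3: $m\ge1$ and $\gamma^m>\beta$.} Let $j=n-m$. Use the basic choice for $k<j$, put $j\in\mathcal N$ if $j\ge1$, and put all $k>j$ in $\mathcal D$. Choose $z_j$ so that $L_n=r$. Then $z_j$ is a constant multiple of $t^{1/\beta-(\theta_{n,m}-1/\alpha)/\gamma^m}$, and it exceeds $t^{1/\beta}$ for small $t$. For $j\le k<n$, backward induction gives
$$
L_k=(L_{k+1}/t)^{1/\gamma}\ge(r/t)^{1/\gamma}\ge\Lambda r
$$
for small $t$, because $\alpha+\gamma>1$. So \eqref{levels} holds, $\lambda=1$ and $\Pi\ge ctz_j^{-\beta}\ge c_1t^{\eps_P}$.

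In each case \eqref{low} yields $\TV(X_t,Y^n_t)\ge ct^{\eps_P}$. This completes the proof of Theorem \ref{thm3}.
\end{example}

\end{document}
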